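\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\m}{\mathfrak m}
\newcommand{\cX}{\mathcal X}
\newcommand{\ent}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\vdl}{vdl}
\DeclareMathOperator{\id}{id}

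\title{Nilpotent groups acting on algebraic varieties: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abboud proved that a finitely generated nilpotent group acting faithfully on a
$d$-dimensional variety in characteristic zero has virtual derived length at most $d$.
Our main result is an elementary and self-contained proof of this theorem. We filter the
group by the stabilizers modulo $p^n$ of a generic $p$-adic point and compare indices.
No analytic flow, Lie group or Lie algebra is needed. As a complement, we derive his
theorem on finite $p$-groups of polynomial automorphisms from classical results of
Smith, Roquette and Schur, and obtain the optimal bound for $p=2$ as well.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Schur's bound for polynomial automorphisms}

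\paragraph{Linear groups.--}
Fix a prime $p$ and a field $\kk$ finitely generated over $\Q$, and write $z_a$ for a
primitive $a$-th root of unity. Put $q=p$ if $p$ is odd and $q=4$ if $p=2$. Let
$t=[\kk(z_q):\kk]$, and let $m$ be the largest integer with $z_{p^m}\in\kk(z_q)$. Set
\[
M_\kk(d,p)=m\ent{\frac dt}+\sum_{j\ge1}\ent{\frac d{p^jt}}\quad(p\text{ odd}),\qquad
M_\kk(d,2)=d+(m-1)\ent{\frac dt}+\sum_{j\ge1}\ent{\frac d{2^jt}}.
\]

\begin{thm}[Schur, see {\cite[\S2.2]{Se07}}]\label{Schur}
Let $\kk\subset\C$ be a number field. A finite $p$-subgroup of $\GL_d(\C)$ whose traces
lie in $\kk$ has order at most $p^{M_\kk(d,p)}$, and $\GL_d(\kk)$ has a subgroup of this
order.
\end{thm}

\paragraph{Polynomial automorphisms.--}
The first of the two results of \cite{Ab23} carries this bound over to $\Aut(\A^d_\kk)$.
We prove it in the following form.

\begin{bigtheorem}\label{ThmA}
Let $\kk$ be finitely generated over $\Q$, and let $G$ be a finite $p$-subgroup of
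$\Aut(\A^d_\kk)$.
\begin{enumerate}
\item If $p$ is odd, or if $-1$ is a sum of two squares in $\kk$, then $G$ embeds in
$\GL_d(\kk)$.
\item For every $p$ one has $|G|\le p^{M_\kk(d,p)}$, and this bound is attained.
\end{enumerate}
\end{bigtheorem}

Abboud's proof passes through finite fields, and for $p=2$ it loses $\ent{d/2}$ in the
exponent over certain fields, including $\Q$. The proof in Section~\ref{SecFinite} is
shorter and avoids this loss, at the price of quoting theorems of Smith and Roquette. It
is not used in the proof of the main theorem, to which we now turn.

\subsection{The bound for finitely generated nilpotent groups}

\subsubsection{Notation}

Commutators are $[g,h]=ghg^{-1}h^{-1}$. We write $D^i(H)$ for the lower central series
of a group $H$ and $D_i(H)$ for its derived series, both starting from $H$ at $i=0$. The
\emph{derived length} $\dl(H)$ is the first $i$ with $D_i(H)=\{1\}$, and the
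\emph{virtual derived length} $\vdl(H)$ is the smallest derived length of a subgroup of
finite index. A \emph{variety} is a reduced separated scheme of finite type over a
field. It need not be irreducible or quasi-projective.

\subsubsection{The main theorem}

\begin{bigtheorem}[Abboud]\label{ThmB}
Let $X$ be a variety over a field $\kk$ of characteristic zero, and let $H$ be a
finitely generated nilpotent subgroup of $\Aut_\kk(X)$. Then
\[ \vdl(H)\le\dim X. \]
Equality occurs in every dimension.
\end{bigtheorem}

\paragraph{Earlier work.--}
Cantat and Xie \cite{CX18} sketched a proof for quasi-projective varieties, and Abboud
\cite{Ab23} gave a complete one. He lets a finite index subgroup act on a $p$-adic
polydisk and places its elements in analytic flows by the Bell--Poonen theorem
\cite{Po14}. He then shows that its closure is a finite-dimensional $p$-adic Lie group,
using an infinite-dimensional Lie group of diffeomorphisms, pro-$p$ completions and the
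congruence subgroup property for unipotent groups. He concludes with a $p$-adic version
of a theorem of Epstein and Thurston \cite{ET79} on nilpotent Lie algebras of vector
fields. Golota \cite{Go26} has recently extended the bound to birational
transformations, taking Abboud's theorem as an input. We know of no other proof of
Theorem~\ref{ThmB}.

\paragraph{Strategy.--}
We replace all of these analytic and Lie-theoretic steps by a count. Let $d=\dim X$.
Choose a $\Z_p$-point of a model of $X$ which is generic, so that no nontrivial element
of $H$ fixes it, and let $G_n$ be its stabilizer modulo $p^n$ in a suitable finite index
subgroup. Each quotient $G_n/G_{n+1}$ embeds in the tangent space $\F_p^d$, and these
embeddings are compatible with $p$-th powers. For $N$ large and $n\ge N$, the lower
central series gives a chain of subgroups from $G_N$ down to $G_n$ with abelian
quotients. The indices in this chain are read off from a flag of subspaces of $\F_p^d$,
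so it has at most $d$ strict steps. Hence $D_d(G_N)$ lies in every $G_n$ and is trivial.

Several ingredients are borrowed. The passage to $\Z_p$ goes back to Lech \cite{Le53}
and is also the starting point of \cite{CX18,Ab23}. Letting automorphisms act on finite
quotients of local rings is the method of Bass and Lubotzky \cite{BL83}. That $p$-th
powers shift a congruence filtration by one step is the mechanism behind Minkowski's
lemma and Lazard's $p$-valued groups \cite{La65}. Our contribution is to apply this
mechanism to the stabilizers of a single generic point, and to extract the bound from the
index count of Lemma~\ref{Count}, which takes the place of the Epstein--Thurston theorem.

Section~\ref{SecFiltrations} contains the count, and Section~\ref{SecNilpotent} applies
it to varieties. Together they use only Hensel's lemma and standard facts on schemes of
finite type.

\section{Finite $p$-groups}\label{SecFinite}

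\subsection{Preliminaries}

\begin{thm}[Smith, see {\cite[\S7]{Se09}} and {\cite[Proposition 3.2.1]{Ha17}}]
\label{Smith}
The fixed locus of a finite $p$-group acting algebraically on $\A^d_\C$ is nonempty and
connected.
\end{thm}

\begin{thm}[Roquette \cite{Ro58}, see also \cite{JOR12}]\label{Roquette}
Let $G$ be a finite $p$-group. Each simple factor of $\Q[G]$ is a matrix algebra over a
field or, only if $p=2$, over the quaternion algebra $(-1,-1)$ over a field.
\end{thm}

\subsection{Proof of Theorem \ref{ThmA}}

Embed $\kk$ in $\C$, and let $Y\subset\C^d$ be the fixed locus of $G$. For $y\in Y$, the
representation $\rho_y\colon g\mapsto D_yg$ is faithful. Indeed, suppose $D_yg=\id$ and
$g\ne\id$. In coordinates centred at $y$ we have $g=\id+Q+\cdots$, where $Q\ne0$ is the
nonlinear term of lowest degree. Then $g^n=\id+nQ+\cdots$, so $g$ has infinite order,
which is absurd.

For $g\in G$, the polynomial function $y\mapsto\tr D_yg$ takes finitely many values on
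$Y$, because the eigenvalues of $D_yg$ are $|G|$-th roots of unity. By
Theorem~\ref{Smith} it has exactly one value $\chi(g)$. Both $Y$ and this function are
defined over $\kk$, so $\chi(g)$ is fixed by $\Aut(\C/\kk)$ and belongs to $\kk$. Thus
$G$ has a faithful complex representation of dimension $d$ with traces in $\kk$.

These traces lie in the algebraic closure of $\Q$ in $\kk$, a number field with the same
invariants $t$ and $m$. So Theorem~\ref{Schur} gives assertion 2. Under the hypothesis of
assertion 1, Theorem~\ref{Roquette} shows that $\kk[G]$ is a product of matrix algebras
over fields. Every representation with traces in $\kk$ is then realizable over $\kk$
\cite[\S\S12.1--12.2]{Se77}, which proves assertion 1. \qed

\begin{rmk}
For $p=2$, Abboud embeds $G$ in $\GL_d(\kk(z_4))$ in general, and in $\GL_d(\kk)$ in his
cases (a) and (b). Assertion 1 covers all of these. In case (a), $z_4\in\kk$. In case
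(b), the conjugate of $z_{2^m}$ over $\kk$ is $-z_{2^m}^{-1}$, so $-1$ is a norm from
$\kk(z_4)$, that is, a sum of two squares.
\end{rmk}

\section{$p$-adic filtrations}\label{SecFiltrations}

In this section $p$ is any prime, and groups need not be finitely generated.

\subsection{Counting in a filtered nilpotent group}

\begin{lemma}\label{Count}
Let $G$ be a nilpotent group, let $G=G_1\supset G_2\supset\cdots$ be subgroups with
trivial intersection, and let $T$ be an $\F_p$-vector space of dimension $d$. Suppose
that for each $n$ there is a homomorphism $\theta_n\colon G_n\to T$ with kernel
$G_{n+1}$, and that
\begin{equation}\label{Power}
\theta_{n+1}(g^p)=\theta_n(g)\qquad\text{for all }g\in G_n.
\end{equation}
Then $\dl(G_N)\le d$ for some $N$. In particular $\vdl(G)\le d$.
\end{lemma}

Note that $g^p\in G_{n+1}$ for $g\in G_n$, since $pT=0$. We do not assume that $G_n$ is
normal in $G$.

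\begin{proof}
Let $D^c(G)=\{1\}$. By \eqref{Power}, for each $i$ the subspace
$\theta_n(D^i(G)\cap G_n)$ of $T$ increases with $n$. Choose $N$ such that, for
$0\le i\le c$, it has a constant value $V_i$ for $n\ge N$. At most $d$ of the inclusions
\[ V_0\supset V_1\supset\cdots\supset V_c=0 \]
are strict.

Put $K_i=D^i(G)\cap G_N$. Then $[G_N,K_i]\subset K_{i+1}$, and $K_i$ is normal in $G_N$.
Fix $n\ge N$ and consider the subgroups $L_i=K_iG_n$, which form a chain
\[ G_N=L_0\supset L_1\supset\cdots\supset L_c=G_n. \]
The image of $K_i$ in $G_N/K_{i+1}$ is central, so
\[ [L_i,L_i]\subset K_{i+1}[G_n,G_n]\subset L_{i+1}. \]
On the other hand,
\[
[L_i:G_n]=[K_i:K_i\cap G_n]
=\prod_{j=N}^{n-1}[K_i\cap G_j:K_i\cap G_{j+1}]=|V_i|^{\,n-N},
\]
so $L_i=L_{i+1}$ whenever $V_i=V_{i+1}$. The chain therefore has at most $d$ strict
steps, and $D_d(G_N)\subset G_n$. This holds for every $n\ge N$, so $D_d(G_N)=\{1\}$.
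Finally $[G:G_N]\le|T|^{N-1}$ is finite.
\end{proof}

\subsection{Automorphisms of a subring of $\Z_p$}

Let $R\subset A$ be subrings of $\Z_p$, and let $\m=A\cap p\Z_p$. We regard $\F_p=A/\m$
as an $A$-module, and write $\Der_R(A,\F_p)$ for the space of derivations $A\to\F_p$
that vanish on $R$.

\begin{prop}\label{Local}
Suppose that $T=\Der_R(A,\F_p)$ has finite dimension $d$. Let $G$ be a nilpotent group
of $R$-algebra automorphisms of $A$ such that $g(a)-a\in\m^3$ for all $g\in G$ and
$a\in A$. Then $\vdl(G)\le d$.
\end{prop}

\begin{proof}
For $g\in G$, let $\delta_g$ be the additive map $g-\id\colon A\to A$. Set
\[ G_n=\{g\in G:\ \delta_g(A)\subset p^n\Z_p\}. \]
This is a subgroup, namely the stabilizer of the reduction map $A\to\Z/p^n\Z$. We have
$G_1=G$ and $\bigcap_nG_n=\{1\}$.

Let $g\in G_n$. For $a,b,c\in\m$, the elements $g(b)$ and $g(c)$ are also in $\m$, so
\[
\delta_g(abc)=\delta_g(a)\,g(b)\,g(c)+a\,\delta_g(b)\,g(c)+ab\,\delta_g(c)
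\in p^{n+2}\Z_p.
\]
Hence $\delta_g(\m^3)\subset p^{n+2}\Z_p$. For $h\in G$ we have
$\delta_h(A)\subset\m^3$ and $\delta_{gh}=\delta_g+\delta_h+\delta_g\circ\delta_h$.
Therefore
\begin{equation}\label{Additive}
\delta_{gh}\equiv\delta_g+\delta_h\pmod{p^{n+2}\Z_p}\qquad(g\in G_n,\ h\in G).
\end{equation}

For $g\in G_n$, define $\theta_n(g)\colon A\to\F_p$ by
\[ \theta_n(g)(a)=p^{-n}\delta_g(a)\bmod p. \]
This map vanishes on $R$. It is a derivation, because
$\delta_g(ab)=\delta_g(a)g(b)+a\delta_g(b)$ and $g(b)\equiv b$ modulo $p$. By
\eqref{Additive}, $\theta_n\colon G_n\to T$ is a homomorphism, and its kernel is
$G_{n+1}$ by definition. Applying \eqref{Additive} with $h=g,g^2,\dots,g^{p-1}$ gives
$\delta_{g^p}\equiv p\,\delta_g$ modulo $p^{n+2}\Z_p$. Dividing by $p^{n+1}$ yields
\eqref{Power}, and Lemma~\ref{Count} applies.
\end{proof}

\section{Finitely generated nilpotent groups}\label{SecNilpotent}

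\subsection{Base change to $\Z_p$}

The next lemma is due to Lech \cite{Le53}; see also Cassels \cite{Ca76}. We recall the
usual proof.

\begin{lemma}\label{Lech}
A finitely generated integral domain $B$ of characteristic zero embeds in $\Z_p$ for
some prime $p$.
\end{lemma}

\begin{proof}
Write $\Frac(B)=\Q(\mathbf t)(u)$, where $\mathbf t=(t_1,\dots,t_r)$ is a transcendence
basis and the monic minimal polynomial $P(\mathbf t,U)$ of $u$ lies in
$\Z[\mathbf t][U]$. Choose a nonzero multiple $\Delta\in\Z[\mathbf t]$ of the
discriminant of $P$ such that $B\subset\Z[\mathbf t,1/\Delta,u]$, and choose
$\mathbf a\in\Z^r$ with $\Delta(\mathbf a)\ne0$. A nonconstant integer polynomial has a
root modulo infinitely many primes. So $P(\mathbf a,U)$ has a root modulo some prime
$p\nmid\Delta(\mathbf a)$, and this root is simple.

Since $\Z_p$ is uncountable, some $\tau\in\mathbf a+p\Z_p^r$ has algebraically
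independent coordinates. By Hensel's lemma, $P(\tau,U)$ has a root $v\in\Z_p$. The field
embedding $\Frac(B)\to\Q_p$ given by $\mathbf t\mapsto\tau$ and $u\mapsto v$ sends
$\Delta$ to a unit of $\Z_p$, hence sends $B$ into $\Z_p$.
\end{proof}

\subsection{Proof of the bound in Theorem \ref{ThmB}}

Let $d=\dim X$.

\smallskip
\noindent\textsl{Step 1. Reduction to an irreducible variety.--}
The subgroup of $H$ preserving every irreducible component $X_j$ has finite index, so it
is finitely generated. As $X$ is reduced, this subgroup embeds in the product of its
images $H_j\subset\Aut(X_j)$. If each $H_j$ has a finite index subgroup of derived length
at most $d$, the intersection of their preimages is such a subgroup of $H$. We may
therefore assume that $X$ is integral.

\smallskip
\noindent\textsl{Step 2. A model of finite type over $\Z$.--}
The variety $X$, a finite set of generators of $H$ and their inverses are described by
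finitely many elements of $\kk$. So we may assume that $\kk$ is finitely generated over
$\Q$. Clearing denominators \cite[8.8.2, 8.10.5]{EGA}, we find a finitely generated ring
$R$ with fraction field $\kk$ and a separated $R$-scheme $\cX$ of finite type with
generic fibre $X$, such that the generators extend to $R$-automorphisms of $\cX$.
Replacing $\cX$ by the reduced closure of $X$, we make it integral. An automorphism of
$\cX$ is then determined by its action on the function field $F=\kk(X)$. Thus $H$ acts
on $\cX$ over $R$, and it acts faithfully on $F$ by $g\mapsto(g^{-1})^*$.

\smallskip
\noindent\textsl{Step 3. A local ring inside $\Z_p$.--}
In characteristic zero, $\Omega_{F/R}=\Omega_{F/\kk}$ has dimension $d$ over $F$. So
$\cX$ has a nonempty affine open subset $\Spec B$ such that $\Omega_{B/R}$ is free of
rank $d$. By Lemma~\ref{Lech}, we may regard $B$ as a subring of $\Z_p$. The ideal
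$B\cap p\Z_p$ is a point $x\in\cX$ with residue field $\F_p$. Elements of $B$ outside
this ideal are units of $\Z_p$. Hence the local ring $A=\mathcal O_{\cX,x}$ is a subring
of $\Z_p$, with maximal ideal $\m=A\cap p\Z_p$. Moreover
\[ \Der_R(A,\F_p)=\Hom_A(\Omega_{A/R},\F_p)\simeq\F_p^d. \]

\smallskip
\noindent\textsl{Step 4. A subgroup of finite index.--}
Being of finite type over $\Z$, the scheme $\cX$ has only finitely many points with
residue field $\F_p$. So the stabilizer of $x$ has finite index in $H$. It acts on $A$ by
$R$-algebra automorphisms, and faithfully, because $\Frac(A)=F$. The local ring $A$ is
noetherian with finite residue field, so $A/\m^3$ is finite. The kernel $G$ of the action
on $A/\m^3$ therefore has finite index in $H$. Proposition~\ref{Local} gives
$\vdl(H)\le\vdl(G)\le d$. \qed

\subsection{Optimality of Theorem \ref{ThmB}}

Abboud gives an example for $d=2$. For arbitrary $d\ge1$ we use triangular
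automorphisms; the same construction and computation appear in \cite[\S6]{Go26}.

For $1\le j\le i\le d$ and $a\in\Z$, let $e_{j,i}(a)\in\Aut(\A^d_\kk)$ add
$a\,x_jx_{j+1}\cdots x_{i-1}$ to the coordinate $x_i$ and fix the other coordinates. The
product is $1$ when $j=i$. Let $H$ be generated by $e_{1,1}(1),\dots,e_{1,d}(1)$.

Give $x_i$ the weight $2^{i-1}$, so that $x_1\cdots x_{i-1}$ has weight $2^{i-1}-1$.
Each generator changes a monomial only by terms of smaller weight. Thus $H$ acts by
unitriangular matrices on the space of polynomials of weight at most $2^{d-1}$. This
space contains the coordinates, so the action is faithful and $H$ is nilpotent.

A finite index subgroup $H_0\subset H$ contains $e_{1,1}(a),\dots,e_{1,d}(a)$ for some
$a\ge1$. Direct substitution gives
\[ [e_{j,i}(b),e_{j,j}(b)]=e_{j+1,i}(b^2)\qquad(j<i,\ b\in\Z). \]
By induction on $j$, the group $D_{j-1}(H_0)$ contains $e_{j,i}(a^{2^{j-1}})$ for all
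$i\ge j$. In particular $D_{d-1}(H_0)$ contains a nontrivial translation, so
$\dl(H_0)\ge d$. Hence $\vdl(H)=d$, which completes the proof of Theorem~\ref{ThmB}.
\qed

\end{document}
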